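\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\bC{{\mathbb C}} \def\bF{{\mathbb F}} \def\bP{{\mathbb P}} \def\bQ{{\mathbb Q}}
\def\cO{{\mathcal O}}
\def\tP{\widetilde{P}} \def\tG{\widetilde{G}}

\begin{document}

\title[On the hyperbolicity of Horikawa surfaces]{On the hyperbolicity of very generic Horikawa surfaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roulleau and Rousseau proved that a very generic double plane branched in degree $10$ is algebraically hyperbolic. They also proved that there are no rational curves on a very generic double plane branched in degree $8$, nor on a very generic double cover of a Hirzebruch surface branched in type $(6,6)$. We give a short self-contained proof of the three statements, with no degeneration and no family of curves. We differentiate the equation of the branch curve with respect to its coefficients, and then use that a line bundle of negative degree on a curve has no non-zero section.
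\end{abstract}

\maketitle

\section{Introduction}

The background of this note is the two-dimensional case of a conjecture of Lang:

\begin{conjecture}[Lang \cite{Lang}]
A complex surface of general type contains only finitely many curves of geometric genus $0$ or $1$.
\end{conjecture}

A stronger property was introduced by Demailly. A projective variety $X$ with an ample divisor $A$ is \emph{algebraically hyperbolic} if, for some $\varepsilon>0$, the geometric genus of every irreducible curve $\Gamma\subset X$ satisfies $2g(\Gamma)-2\geq\varepsilon\,A\cdot\Gamma$. The property does not depend on $A$.

Bogomolov \cite{Bog} proved the conjecture when $c_1^2>c_2$. At the other end of the geography lie the Horikawa surfaces with even $c_1^2$, namely the minimal surfaces of general type with $c_2=5c_1^2+36$. On the Hirzebruch surface $\bF_N$, $N\geq0$, write $F$ for a fiber and $T$ for a section with $T^2=N$, and say that a curve in $|\alpha T+\beta F|$ has type $(\alpha,\beta)$. By \cite{Hor}, these surfaces are minimal resolutions of double covers, and there are three types, according to the branch curve:
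\begin{enumerate}
\item a curve of degree $8$ in $\bP^2$;
\item a curve of degree $10$ in $\bP^2$;
\item a curve of type $(6,2a)$ in $\bF_N$, in which case $\chi=3N+2a-1$.
\end{enumerate}
We give a new proof of the main theorem of \cite{RR}:

\begin{thm}[Roulleau--Rousseau]\label{main}
Let $X$ be a very generic Horikawa surface of one of these types.
\begin{enumerate}
\item In type $(1)$, there is no rational curve on $X$.
\item In type $(2)$, $X$ is algebraically hyperbolic, and so contains neither rational nor elliptic curves.
\item In type $(3)$ with $a=3$, so that $\chi=3N+5$, there is no rational curve on $X$.
\end{enumerate}
\end{thm}

As usual, ``very generic'' means outside countably many proper closed subsets of the corresponding moduli space.

The proof in \cite{RR} uses orbifolds to reduce the theorem to a logarithmic genus inequality of Chen \cite{Chen1,Chen2}. The difficulty lies in that inequality, which Chen proves by degenerating the branch curve. Other proofs follow the variational method of Clemens, Ein, Xu and Voisin \cite{Cle,Ein,Xu,Voi}. Pacienza and Rousseau \cite{PR} recover Chen's inequality in $\bP^n$ in this way, and Ciliberto, Flamini and Zaidenberg \cite{CFZ} treat double planes by means of focal loci. Recently Aravena, Negrete and Yeong \cite{ANY} used kernel bundles and section-dominating collections, in the style of Coskun and Riedl \cite{CR}, to go beyond Theorem \ref{main} and count the elliptic curves. In its streamlined form \cite[\S2]{CR}, the method spreads the given curve out into a family invariant under a group, and resolves this family. It then compares the normal sheaf with a quotient of vertical tangent sheaves, and bounds the quotients of Lazarsfeld--Mukai bundles.

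Our proof needs none of these constructions, and takes place in a single line bundle on the given curve. We prove Chen's inequality from scratch (Theorem \ref{log}). Derivations of the field $\bC$ attach a section $\omega_G$ of this line bundle to each polynomial $G$, and the chain rule gives a congruence for $\omega_G$. If the inequality fails, the congruences become equalities for degree reasons, and the equalities force the curve to be a point.

Only the proof is offered as new, and it has several debts. The section $\omega_G$ plays the role of the first order deformation in the variational method. The comparison of the variations $G$ and $xG$ comes from that method too; compare \cite{Xu,CL} and the multiplication maps of \cite{CR}. The use of a derivation of the ground field goes back to Manin \cite{Man}, and the way we count zeros is that of the Wronskian proof of the $abc$ theorem for function fields \cite{Mas}.

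Section 2 constructs the sections $\omega_G$. Section 3 proves the inequality and deduces Theorem \ref{main}.

\section{Differential set-up}

\subsection{Charts and equations}\label{charts}

Let $S$ be $\bP^2$ or $\bF_N$. It is covered by the usual affine planes, which we call the \emph{charts}. Their coordinates are
\[
\begin{array}{ll}
(x,y),\ (1/x,\,y/x),\ (x/y,\,1/y) & \text{on }\bP^2,\\[2pt]
(x,y),\ (x,\,1/y),\ (1/x,\,y/x^N),\ (1/x,\,x^N/y) & \text{on }\bF_N.
\end{array}
\]
Let $B$ be the complement of the first chart. On $\bP^2$ it is a line $H$. On $\bF_N$ it is the union of a fiber $F$ and a section $E\sim T-NF$.

Fix a very ample system $|dH|$ or $|\alpha T+\beta F|$, with $d,\alpha,\beta\geq1$. Its space of sections $V\subset\bC[x,y]$ is spanned by the monomials $x^iy^j$ with
\[
i+j\leq d,\qquad\text{respectively}\qquad j\leq\alpha,\quad i+Nj\leq\alpha N+\beta .
\]
We need three facts, all visible in these coordinates.
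\begin{enumerate}
\item[(a)] In a chart $(u,v)$, the local equation $\tG\in\bC[u,v]$ of $G\in V$ is the quotient of $G$ by a monomial of $V$ that depends only on the chart. So $\tG$ has the same coefficients as $G$, and $\tG=1$ for some $G$. (The monomials are $1,x^d,y^d$, respectively $1,y^\alpha,x^{\alpha N+\beta},x^\beta y^\alpha$.)
\item[(b)] The vector fields $\partial_x$ and $\partial_y$ are regular on $S$, because the translations of the first chart extend to $S$.
\item[(c)] On $\bP^2$, both $x$ and $y$ have polar divisor $H$. On $\bF_N$, their polar divisors are $F$ and $E+NF\sim T$.
\end{enumerate}

\begin{defn}\label{generic}
The curve $D\subset S$ defined by $P\in V$ is \emph{very generic} if it is smooth and transverse to the components of $B$, and if the coefficients of $P$, one for each monomial of $V$, are algebraically independent over $\bQ$.
\end{defn}

\begin{rem}\label{moduli}
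By Bertini's theorem and the countability of $\bQ$, this excludes countably many proper closed subsets of $V$. The Horikawa surfaces of a given type (with $N$ and $a$ fixed) are parametrized by an open subset of $V$. For dimension reasons, no excluded subset contains a component of the general fiber of the map to moduli. So a surface that is very generic in moduli is branched along a curve as in Definition \ref{generic}.
\end{rem}

From now on $D=\{P=0\}$ is very generic. We fix a smooth connected projective curve $C$ of genus $g$ and a non-constant morphism $h:C\to S$ with $h(C)\not\subset D\cup B$. The coordinates of any chart that meets $h(C)$ are regarded as elements of the function field $K$ of $C$. For a divisor $A$ on $S$ we write $A\cdot C=\deg h^*A$. We put
\[
L=K_C\otimes h^*{\textstyle\bigwedge^2}T_S,\qquad \deg L=2g-2-K_S\cdot C .
\]

\subsection{Derivations}

Let $\delta$ be a derivation of the field $\bC$, and let $t\in K$ be non-constant. As $K$ is finite and separable over $\bC(t)$, there is a unique derivation $\delta_t$ of $K$ that extends $\delta$ and kills $t$.

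\begin{lem}\label{section}
The expression
\[
\omega=(\delta_tu\;dv-\delta_tv\;du)\otimes(\partial_u\wedge\partial_v)
\]
depends neither on $t$ nor on the chart $(u,v)$ meeting $h(C)$. It is a regular section of $L$.
\end{lem}

\begin{proof}
Two extensions of $\delta$ to $K$ differ by a $\bC$-linear derivation. Such a derivation is a multiple of $d/dt$, so it contributes $0$ to $\omega$. The changes of chart have coefficients in $\bQ$, which $\delta$ kills. By the chain rule, $(\delta_tu,\delta_tv)$ and $(du,dv)$ are therefore both transformed by the Jacobian matrix, and $\omega$ is unchanged.

To check regularity at $p\in C$, choose a chart containing $h(p)$ and let $t$ be a uniformizer at $p$. Applying $\delta$ to the coefficients of Laurent expansions gives a derivation $K\to\bC((t))$. It agrees with $\delta_t$ on $\bC(t)$, hence on $K$. Thus
\begin{equation}\label{series}
\delta_t\Big(\sum a_nt^n\Big)=\sum\delta(a_n)\,t^n,
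\end{equation}
and $\delta_tu$, $\delta_tv$ are regular at $p$.
\end{proof}

Let $p\in C$ be a point at which $h^*D$ has multiplicity $m=m_p\geq1$. Choose a uniformizer $t$ at $p$ and a chart $(u,v)$ containing $h(p)$. A prime denotes $d/dt$, and $\tP_u,\tP_v$ denote the partial derivatives of $\tP$.

\begin{lem}\label{congruence}
There is a linear map $V\to H^0(C,L)$, $G\mapsto\omega_G$, with the following property. At every such point $p$, if we write $\omega_G=w_G\,dt\otimes(\partial_u\wedge\partial_v)$, then in $\cO_{C,p}$
\begin{equation}\label{cong}
\tP_v\,w_G\equiv\tG\,u',\qquad \tP_u\,w_G\equiv-\tG\,v'\pmod{t^{m-1}}.
\end{equation}
\end{lem}

\begin{proof}
The congruences are linear in $(G,w_G)$, so it is enough to define $\omega_G$ for a monomial $G$. The coefficients of $P$ are part of a transcendence basis of $\bC$ over $\bQ$. Hence some derivation $\delta$ of $\bC$ sends the coefficient of $G$ in $P$ to $1$ and the other coefficients to $0$. Let $\omega_G$ be the section given by Lemma \ref{section}, so that $w_G=v'\,\delta_tu-u'\,\delta_tv$.

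The function $\tP(u,v)$ is divisible by $t^m$. Apply $\delta_t$ and $d/dt$ to it. By (a) and \eqref{series}, we get
\[
\tG+\tP_u\,\delta_tu+\tP_v\,\delta_tv\equiv0,\qquad \tP_u\,u'+\tP_v\,v'\equiv0\pmod{t^{m-1}}.
\]
Eliminating $\tP_u$ gives the first congruence of \eqref{cong}, and eliminating $\tP_v$ gives the second.
\end{proof}

\section{Algebraic hyperbolicity}

\subsection{The logarithmic inequality}

Theorem \ref{main} will follow from the next statement, which is a form of Chen's inequality \cite{Chen1}. Let $i(C,D)$ be the number of points of $h^{-1}(D)$, and put
\[
\mu=H\cdot C\ \text{ on }\bP^2,\qquad \mu=\max(T\cdot C,\,F\cdot C)\ \text{ on }\bF_N .
\]
By (c), the polar divisors of $x$ and $y$ on $C$ have degree at most $\mu$.

\begin{thm}\label{log}
Let $D$ be very generic and let $h:C\to S$ be non-constant, with $h(C)\not\subset D\cup B$. Then
\[
2g-2+i(C,D)\geq(K_S+D)\cdot C-\mu .
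\]
\end{thm}

\begin{proof}
Let $Z=\sum_{p\in h^{-1}(D)}(m_p-1)\,p$. It has degree $D\cdot C-i(C,D)$, so the claim is that $\deg Z\leq\deg L+\mu$. Suppose that this fails. Then, for degree reasons,
\begin{equation}\label{vanish}
H^0\big(C,L(R-Z)\big)=0\quad\text{whenever }\deg R\leq\mu .
\end{equation}
In particular $H^0(C,L(-Z))=0$.

Let $p\in h^{-1}(D)$. As $D$ is smooth, one of $\tP_u,\tP_v$ is a unit at $p$. So \eqref{cong} gives an element $\rho\in\cO_{C,p}$, independent of $G$, such that
\begin{equation}\label{rho}
w_G\equiv\tG\rho\pmod{t^{m-1}}\qquad\text{for all }G\in V .
\end{equation}

\emph{Step 1: $\omega_G=G(x,y)\,\omega_1$ for all $G\in V$.} Suppose that $G$ and $xG$ lie in $V$, and let $R$ be the polar divisor of $x$ on $C$. At each $p\in h^{-1}(D)$ we have
\[
w_{xG}-x\,w_G=(w_{xG}-x\tG\rho)-x\,(w_G-\tG\rho),
\]
and both brackets are divisible by $t^{m-1}$, by \eqref{rho}. Hence $\omega_{xG}-x\,\omega_G$ is a section of $L(R-Z)$, and it is zero by \eqref{vanish}. The same holds with $y$ in place of $x$. Every monomial dividing a monomial of $V$ lies in $V$, so Step 1 follows by induction and linearity.

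\emph{Step 2: $\omega_G=0$ for all $G\in V$.} Take $G=P$. Since $t^m$ divides $\tP$, \eqref{rho} shows that $\omega_P$ is a section of $L(-Z)$. Thus $P(x,y)\,\omega_1=\omega_P=0$. As $h(C)\not\subset D$, we get $\omega_1=0$, and Step 1 applies.

\emph{Step 3: $h$ is constant.} At $p\in h^{-1}(D)$, take $G$ with $\tG=1$. Now \eqref{cong} reads $u'\equiv v'\equiv0 \pmod{t^{m-1}}$, so the section $dh$ of $K_C\otimes h^*T_S$ vanishes along $Z$. By (b), $\partial_x\wedge dh$ and $\partial_y\wedge dh$ are then sections of $L(-Z)$, so they are zero. In the first chart this says that $dy=dx=0$ on $C$, a contradiction.
\end{proof}

Now let $\pi:X\to S$ be a double cover branched along a very generic $D$. By Remark \ref{moduli}, it suffices to prove Theorem \ref{main} for such surfaces. The surface $X$ is smooth, and $\pi^*D=2D'$ with $D'\simeq D$. The curve $D$ is irreducible, being smooth and ample. Call \emph{special} the curve $D'$ and the components of $\pi^{-1}(B)$.

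Let $C$ be the normalization of any other irreducible curve of $X$, and let $h:C\to S$ be the induced map. All multiplicities of $h^*D$ are even, so $i(C,D)\leq\frac12D\cdot C$. Theorem \ref{log} gives
\begin{equation}\label{double}
2g-2\geq\big(K_S+\tfrac12D\big)\cdot C-\mu .
\end{equation}

\subsection{Covers of the plane}

If $D\subset\bP^2$ has degree $d$, then \eqref{double} becomes
\[
2g-2\geq\big(\tfrac d2-4\big)\,H\cdot C .
\]
The two special curves satisfy this inequality as well. For $D'$ we have $2g-2=d(d-3)$ and $H\cdot C=d$. The curve $\pi^{-1}(B)$ is a double cover of a line branched at $d$ distinct points, so it has $2g-2=d-4$ and $H\cdot C=2$.

For $d=8$, every curve of $X$ therefore has $g\geq1$. For $d=10$, the surface $X$ is algebraically hyperbolic, with $A=\pi^*H$ and $\varepsilon=1$. This proves (1) and (2) of Theorem \ref{main}.

\subsection{Covers of Hirzebruch surfaces}

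Let $D\subset\bF_N$ have type $(6,6)$. Since $K_S=-2T+(N-2)F$, and since $T$ and $F$ are nef, \eqref{double} becomes
\[
2g-2\geq T\cdot C+(N+1)\,F\cdot C-\max(T\cdot C,\,F\cdot C)\geq0 .
\]
It remains to look at the special curves. For $D'$ we have $2g-2=D\cdot(D+K_S)=30N+48$. Each of the rational curves $E$ and $F$ meets $D$ transversally in $6$ points, so its inverse image is a smooth curve of genus $2$. Hence $X$ contains no rational curve. This proves (3) and finishes the proof of Theorem \ref{main}. \qed

\begin{rem}
The same computation excludes rational curves for a very generic branch curve of type $(6,2a)$ whenever $a\geq2$ and $N+a\geq3$. Indeed, $K_S+\frac12D=T+(N+a-2)F$, so the right-hand side of \eqref{double} is still non-negative. The curve $\pi^{-1}(E)$ has genus $a-1\geq1$, and the other two special curves still have genus at least $2$. For the elliptic curves on these surfaces, see \cite{ANY}.
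\end{rem}

\end{document}
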